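\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\theoremstyle{definition}\newtheorem{de}[thm]{\sc Definition}
\theoremstyle{definition}\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Closed constant $p$-mean curvature hypersurfaces]{Closed smooth hypersurfaces of constant $p$-mean curvature in the Heisenberg groups $H_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
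In Euclidean space, the examples of Wente and Hsiang show that a closed immersed hypersurface of constant mean curvature need not be a round sphere. In the Heisenberg group $H_1$, by contrast, Ritor\'e and Rosales proved that every closed connected $C^2$ immersed surface which is area-stationary under a volume constraint is a Pansu sphere. We show in this paper that this rigidity fails in every $H_n$ with $n\geq 2$. For each $c\neq 0$, we construct infinitely many non-congruent closed real analytic immersed hypersurfaces with $p$-mean curvature $c$ and without singular points. They are diffeomorphic to $S^n\times \TT^n$. We also show that a $C^3$ hypersurface of nonzero constant $p$-mean curvature never has a singular point. As a result, $H_n$ contains a closed smooth immersed hypersurface of constant $p$-mean curvature if and only if $n\geq2$. The construction also works for the standard left invariant Riemannian metrics on $H_n$, $n\geq 2$, for every nonzero value of the mean curvature.
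\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The closed hypersurfaces of constant mean curvature are the critical points of the isoperimetric problem, and to find them is a basic question in any geometry. In this paper we study this question in the Heisenberg groups, the flat models of pseudo-hermitian geometry.

We write the Heisenberg group $H_n$ as $\C^n\times\R$, with coordinates $z_j=x_j+iy_j$ and $t$. Its left invariant vector fields are spanned by
\[
\mathring e_j=\frac{\partial}{\partial x_j}+y_j\frac{\partial}{\partial t},\qquad
\mathring e_{n+j}=\frac{\partial}{\partial y_j}-x_j\frac{\partial}{\partial t}\quad(1\leq j\leq n),\qquad T=\frac{\partial}{\partial t}.
\]
The fields $\mathring e_1,\dots,\mathring e_{2n}$ are declared orthonormal. They span the kernel of the contact form $\Theta=dt+\sum(x_jdy_j-y_jdx_j)$, and the CR structure is given by $J\mathring e_j=\mathring e_{n+j}$. Two hypersurfaces are congruent if one is carried to the other by a Heisenberg rigid motion. Such a motion induces a Euclidean isometry of $\C^n$.

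All hypersurfaces below are immersed and co-oriented, and \emph{closed} means compact without boundary. Locally a hypersurface $\Sigma$ is a regular level set of a function $u$ which increases in the direction of the co-orientation. Put $\nabla_bu=\sum_{a=1}^{2n}(\mathring e_au)\mathring e_a$. A point of $\Sigma$ is {\bf singular} if $\nabla_bu$ vanishes there, and {\bf regular} otherwise. On the regular part, the {\bf $p$-mean curvature} is
\begin{equation}\label{defH}
H=\dv\frac{\nabla_bu}{|\nabla_bu|},
\end{equation}
where the divergence refers to Lebesgue measure (see \cite{CHMY,CCHY}). The model example is the {\bf Pansu sphere}
\[
|t|=\frac{1}{2\lambda^2}\left(\lambda|z|\sqrt{1-\lambda^2|z|^2}+\cos^{-1}(\lambda|z|)\right),\qquad |z|\leq\frac1\lambda .
\]
It has $H=2n\lambda$, and at its two singular points it is $C^2$ but not $C^3$.

For $n=1$, Ritor\'e and Rosales \cite[Theorem 6.10]{RR2}, building on \cite{CHMY}, proved that a closed connected $C^2$ \emph{immersed} surface which is area-stationary under a volume constraint is a Pansu sphere. This is stronger than what holds in Euclidean space, where one has the immersed examples of Wente \cite{W}, Hsiang \cite{Hs} and Kapouleas \cite{K}. Chiu and Liu \cite{CL} described the regular part of a constant $p$-mean curvature surface in $H_1$ by means of a Li\'enard equation, and raised the possibility of a Wente-type torus without singular points.

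For $n\geq2$, the Pansu spheres have been characterized under additional hypotheses. Ritor\'e and Rosales \cite{RR1} treated rotationally invariant hypersurfaces. Cheng, Chiu, Hwang and Yang \cite{CCHY}, who asked whether the theorem of \cite{RR2} has a counterpart for $n\geq 2$, treated umbilic hypersurfaces with nonzero Euler number. Recently Chen, Kao and Lien treated stable $C^2$ boundaries \cite{CKL1} and isoperimetric regions \cite{CKL2}. To our knowledge, no closed connected hypersurface of constant $p$-mean curvature other than the Pansu spheres has been found in any $H_n$ with $n\geq2$, and in particular no smooth one. Our main theorem provides such hypersurfaces in all these dimensions. We denote by $\TT^n$ the $n$-torus.

\begin{thm}\label{main1}
Let $n\geq2$ and $c\neq0$. Then $H_n$ contains infinitely many pairwise non-congruent closed real analytic immersed hypersurfaces which are diffeomorphic to $S^n\times\TT^n$, have no singular points, and have constant $p$-mean curvature $H=c$.
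\end{thm}

Since they have no singular points, these hypersurfaces are area-stationary under a volume constraint. Hence the theorem of Ritor\'e and Rosales on immersed surfaces is false in every higher dimension. Our examples have self-intersections, and we make no claim about the Alexandrov problem for embedded hypersurfaces. Theorem \ref{main1} shows that a uniqueness proof for that problem has to use embeddedness when $n\geq 2$.

The absence of singular points is forced by smoothness.

\begin{thm}\label{main2}
Let $n\geq1$, and let $\Sigma$ be a $C^3$ hypersurface of $H_n$ with $H=c\neq0$ on its regular part. Then $\Sigma$ has no singular points. If $\Sigma$ is closed, then its Euler number is zero, so it is not a sphere.
\end{thm}

The two theorems together determine the dimensions in which smooth Wente-type examples exist.

\begin{thm}\label{main3}
The group $H_n$ contains a closed $C^\infty$ immersed hypersurface of constant $p$-mean curvature if and only if $n\geq2$.
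\end{thm}

For $\varepsilon>0$, let $g_\varepsilon$ be the left invariant Riemannian metric for which $\mathring e_1,\dots,\mathring e_{2n},\varepsilon T$ are orthonormal. Our construction applies to these metrics too, and the mean curvature need not be large.

\begin{thm}\label{main4}
Let $n\geq2$, $\varepsilon>0$ and $c\neq0$. Then $(H_n,g_\varepsilon)$ contains infinitely many pairwise non-congruent closed immersed hypersurfaces of constant mean curvature $c$ which are diffeomorphic to $S^n\times\TT^n$.
\end{thm}

We now describe the proof of Theorem \ref{main1}. In Section \ref{secred} we divide $H_n$ by an $(n-1)$-torus, in the manner of Hsiang and Lawson \cite{HL}. The degenerate equation $H=c$ becomes an elliptic weighted mean curvature equation in a Riemannian manifold $X$ of dimension $n+2$. In Section \ref{secnod} we bend a Delaunay nodoid of $\R^{n+2}$ along a circle of $X$. The nodoid has a large neck: it winds along a thin tube around a sphere $S^n$. There are two small parameters. The first is the ratio $h$ of the radius of the tube to that of the sphere. The second is the ratio $\eta$ of the radius of the sphere to its distance from the $t$-axis.

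In Section \ref{secsol} we solve the equation up to an error in a finite dimensional space. The main obstruction to removing this error comes from the dilations of $H_n$. The bent nodoid pushes away from the $t$-axis, and the orbits of the torus pull towards it. For a torus of dimension $n-1$ the two effects cancel to leading order. In Section \ref{secbal} we show that the next terms, of order $h^2$ and $\eta^2$, have {\bf opposite signs} for every $n\geq2$. This is the key point, and it lets us finish the construction in Section \ref{seccon}. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{secsing}.

Several of the tools are borrowed. Nodoids with large necks are degenerate at infinitely many parameter values, as Mazzeo and Pacard found in $\R^3$ \cite{MP1}. We handle these resonances by combining an approximate solution of high order with a spectral gap. This method, and the splitting of the unknown into a displacement of the core and a change of the cross-section, come from the work on constant mean curvature tubes in \cite{MP2,MMP} (see also \cite{MM}). The center of the sphere is adjusted as in \cite{Y}. Nodoids serve as compressed members in \cite{K}, and embedded Delaunay surfaces are bent along closed geodesics in \cite{Ma}.

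\section{The reduction to a weighted mean curvature equation}\label{secred}

From now until Section \ref{secsing}, we assume $n\geq2$.

\subsection{The quotient by a torus}
Write $z_j=r_je^{i\vartheta_j}$ and $r=|z|$. Let
\[
(q_1,\dots,q_n)=(1,\dots,1,1-n),\qquad \chi=\sum q_j\vartheta_j\in\R/2\pi\Z .
\]
Notice that $\sum q_j=0$ and that no $q_j$ is zero. Let $Y=(0,\infty)^n\times\R$, with coordinates $(r_1,\dots,r_n,t)$, and let $X=Y\times(\R/2\pi\Z)$, with last coordinate $\chi$. Using $\vartheta_2,\dots,\vartheta_n$ as the remaining coordinates, we identify $\{z_1\cdots z_n\neq0\}\subset H_n$ with $X\times\TT^{n-1}$. We define the functions
\[
\ell=\Big(\sum q_j^2r_j^{-2}\Big)^{-1/2},\qquad W=\frac{r\,r_1\cdots r_n}{\ell},
\]
and the metrics
\[
g=\sum dr_j^2+\frac{dt^2}{r^2}\ \ \text{on }Y,\qquad \hat g=g+\ell^2d\chi^2\ \ \text{on }X.
\]
The {\bf weighted mean curvature} of a hypersurface of $X$ with unit normal $\nu$ is $\dv_{\hat g}\nu+\partial_\nu\log W$, where $\nu$ is extended as a unit field.

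\begin{prop}\label{reduction}
If $M$ is a hypersurface of $X$, then $M\times\TT^{n-1}$ has no singular points, and its $p$-mean curvature is the weighted mean curvature of $M$.
\end{prop}

\begin{proof}
The fields $\partial_{r_j}$ and $r_j^{-1}\partial_{\vartheta_j}-r_j\partial_t$ form an orthonormal frame of $\ker\Theta$. For a function $u$ on $X$, the relation $\sum q_j=0$ gives
\[
|\nabla_bu|^2=\sum u_{r_j}^2+\sum\Big(\frac{q_j}{r_j}u_\chi-r_ju_t\Big)^2
=\sum u_{r_j}^2+r^2u_t^2+\ell^{-2}u_\chi^2=|du|_{\hat g}^2 .
\]
So there are no singular points. By polarization, the $\TT^{n-1}$-invariant field $\nabla_bu$ projects to the $\hat g$-gradient of $u$. Lebesgue measure is $W\,d\mathrm{vol}_{\hat g}\,d\vartheta_2\cdots d\vartheta_n$, and the claim follows from \eqref{defH}.
\end{proof}

\subsection{The choice of the center}
The dilations $(z,t)\mapsto(\lambda z,\lambda^2t)$ act on $X$. Their generator $D=\sum r_j\partial_{r_j}+2t\partial_t$ satisfies
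\begin{equation}\label{homog}
\mathcal L_D\hat g=2\hat g,\qquad DW=nW,\qquad D\ell=\ell .
\end{equation}
We put
\[
a=\log W,\qquad b=\log\ell,\qquad \psi=a-nb,\qquad \Gamma=\{r=1,\ t=0\}\subset Y.
\]
The function $\psi$ is independent of $t$ and invariant under dilations.

\begin{lem}\label{center}
The restriction of $\psi$ to $\Gamma$ has a nondegenerate critical point $p_0$. At $p_0$ we have $\nabla a=n\nabla b$ and
\begin{equation}\label{Lambda}
\Lambda:=3\Delta_ga-n\Delta_gb+n(n-1)|\nabla b|^2-S>0,
\end{equation}
where $S$ is the scalar curvature of $(Y,g)$.
\end{lem}

\begin{proof}
In the variables $s_j=\log r_j$,
\[
\psi=\sum s_j+\frac12\log\sum e^{2s_j}+\frac{n+1}{2}\log\sum q_j^2e^{-2s_j}.
\]
On the hyperplane $\sum s_j=0$, this function has positive definite Hessian and is at least $\max s_j$. So it has a nondegenerate minimum there. Dilations identify this hyperplane with $\Gamma$, and we obtain $p_0$. By the invariance of $\psi$, its full gradient vanishes at $p_0$.

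Let $\omega_j=\ell^2q_j^2r_j^{-2}$. Then
\[
\partial_{r_j}b=\frac{\omega_j}{r_j},\qquad \partial^2_{r_j}b=\frac{2\omega_j^2-3\omega_j}{r_j^2},\qquad a+b=\log r+\sum\log r_j .
\]
The equation $\nabla\psi(p_0)=0$ reads $(n+1)\omega_j=1+r_j^2$. The metric $g$ is a warped product over a Euclidean domain with warping function $1/r$. Hence $S=-2r\sum\partial_{r_j}^2(1/r)=2(n-3)/r^2$, and $\Delta_g=\sum\partial_{r_j}^2-r^{-2}\sum r_j\partial_{r_j}$ on functions independent of $t$. With $U=\sum r_j^{-2}$, we find at $p_0$
\[
\begin{gathered}
|\nabla b|^2=\frac{U+2n+1}{(n+1)^2},\qquad \Delta_g(a+b)=-U-3,\\
\Delta_gb=2|\nabla b|^2-\frac{3(U+n)}{n+1}-1 .
\end{gathered}
\]
Substitution gives
\[
(n+1)^2\Lambda=n(n+3)U+4n^3+5n^2-7n-6,
\]
which is positive for $n\geq2$.
\end{proof}

\section{Nodoids bent along a circle}\label{secnod}

\subsection{The immersions}
The letter $p$ denotes a point of $\Gamma$ near $p_0$. Choose an orthonormal basis $E_1,\dots,E_{n+1}$ of $T_pY$, smooth in $p$, such that $E_1,\dots,E_{n-1}$ are tangent to $\Gamma$, $E_n=D(p)$, and $E_{n+1}$ is parallel to $\partial_t$. It identifies $T_pY$ with $\R^{n+1}$. Let $\mathbb B\subset\R^{n+1}$ be the ball of radius $2$. For small $\eta>0$, we use the coordinates
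\begin{equation}\label{chart}
\mathbb B\times\R\ni(y,x)\longmapsto\Big(\exp_p(\eta y),\ \chi=\frac{\eta x}{\ell(p)}\Big)\in X .
\end{equation}
In them we always work with the {\bf rescaled} metric $\eta^{-2}\hat g$ and the weight $W/W(p)$. Writing $y=\varrho\sigma$ with $\sigma\in S^n$, we have
\[
\eta^{-2}\hat g=d\varrho^2+\gamma+k^2dx^2,\qquad \gamma=\varrho^2\big(g_{S^n}+O(\eta^2)\big),\qquad k=\ell/\ell(p).
\]
Let $\mu(\varrho,\sigma)\,d\sigma$ be the volume element of $\gamma$ multiplied by $W/W(p)$. All these data are independent of $x$, even in $\sigma_{n+1}$, and smooth in $(\eta,p)$ across $\eta=0$. At $\eta=0$ they are Euclidean, with $k=1$ and $\mu=\varrho^n$.

Let $h\neq0$ be small, let $\zeta(\sigma)$ be a function on $S^n$, and let $f(\sigma,\theta)$ be $2\pi$-periodic in $\theta$. We map $(\sigma,\theta)\in S^n\times\R$ to the point $(\varrho\sigma,x)$, where
\begin{equation}\label{imm}
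\varrho=1+\zeta+h(1+f)\cos\theta,\qquad
x=\frac{h(1+f)\sin\theta}{k(1+\zeta,\sigma)}+\frac n2h^2\theta .
\end{equation}
When $\theta$ increases by $2\pi$, the coordinate $x$ increases by $\pi nh^2$.

Applied to $\zeta$ and $f$, the symbols $\nabla$ and $\Delta$ refer to the unit sphere $S^n$. We put $\partial=(\partial_\theta,h\nabla)$ and
\[
Z=Z(\zeta,f)=\big(\zeta,\ \nabla\zeta,\ h\nabla^2\zeta,\ f,\ \partial f,\ \partial^2f\big).
\]
For small $h,\eta$ and $Z$, the map \eqref{imm} is an immersion, and it has a unit normal $\nu$ close to $\cos\theta\,\partial_\varrho+\sin\theta\,\partial_x$. We define $\M(\zeta,f)$ to be $h$ times its weighted mean curvature in the rescaled metric. Its weighted mean curvature in $(X,\hat g)$ is then $\M/(h\eta)$, and our goal is to solve $\M=1$.

\subsection{The mean curvature operator}
Put $L_h=\partial_\theta^2+1+h^2\Delta$.

\begin{lem}\label{operator}
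We have $\M=F(h,\eta,p,\sigma,\theta,Z)$, where $F$ is smooth in a full neighborhood of $h=\eta=0$, $Z=0$. Moreover:
\begin{enumerate}
\item The operator $\M$ commutes with each of the substitutions $\theta\mapsto-\theta$, $\sigma_{n+1}\mapsto-\sigma_{n+1}$ and $(h,\theta)\mapsto(-h,\theta+\pi)$. For $\eta=0$ it commutes with $O(n+1)$.
\item If $\zeta$ is constant, then, with the bracket evaluated at $\varrho=1+\zeta$,
\[
\M(\zeta,0)=1+h\big[(\partial_\varrho\log\mu-nk)\cos\theta-(\partial_\varrho\log k)\cos3\theta\big]+O(h^2).
\]
\item The derivative of $\M$ at $(\zeta,f)$ in the direction $(\dot\zeta,\dot f)$ is
\begin{equation}\label{lin}
-L_h\dot f-h\cos\theta\,(\Delta+n)\dot\zeta+hA\dot f+R(\dot\zeta,\dot f).
\end{equation}
Here $A=a_0+a_1\partial_\theta+a_2\partial_\theta^2+a_3h^2\Delta$, where the $a_i$ are smooth functions of $\theta$ with $a_i(\theta+\pi)=-a_i(\theta)$. The term $R$ is linear in $\dot\zeta,\nabla\dot\zeta,\nabla^2\dot\zeta,\dot f,\partial\dot f,\partial^2\dot f$. Its coefficients are smooth functions of the arguments of $F$, and they lie in the ideal generated by $h^2$, $h\eta$, $\eta^2$ and the components of $Z$.
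\end{enumerate}
\end{lem}

\begin{proof}
As parameters on the hypersurface, we use local coordinates $\sigma^i$ of $S^n$ and $s=h\theta$. By \eqref{imm}, the first derivatives of the immersion, and $h$ times its second derivatives, are smooth functions of $(h,\eta,p,\sigma,\theta,Z)$. So is $\varrho$, and the ambient data do not depend on $x$. At $h=0$, $Z=0$, the first derivatives are the vectors $\partial_{\sigma^i}$ and a unit vector of the $(\varrho,x)$-plane, so they are independent. The weighted mean curvature is affine in the second derivatives, with coefficients smooth in the position and the first derivatives. This gives $F$.

(1) The first two substitutions come from the isometries $x\mapsto-x$ and $t\mapsto-t$. The third translates the hypersurface in $x$ and reverses the signs of both $h$ and $\nu$. For $\eta=0$ the ambient data are $O(n+1)$-invariant.

(2) Let $X_i$ and $X_s$ be the coordinate tangent fields. For $f=0$ and constant $\zeta$, we have $X_i=\partial_{\sigma^i}+O(h)$, and the same holds after differentiation in $\sigma$. Thus $\langle X_i,X_s\rangle=O(h)$, while the mixed entries of the second fundamental form are $O(1)$. Consider the curve $\sigma=\mathrm{const}$ in the plane with metric $d\varrho^2+k^2dx^2$, and let $\kappa_g$ be its geodesic curvature. The normal $\nu$ differs from the normal of this curve by $O(h)$ in the $\sigma$-directions and by $O(h^2)$ in the plane. So the direction $X_s$ contributes $\kappa_g+O(h)$ to the weighted mean curvature. The directions $X_i$ and the weight contribute $\cos\theta\,\partial_\varrho\log\mu+O(h)$.

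In the frame $(\partial_\varrho,k^{-1}\partial_x)$,
\[
X_s=(-\sin\theta,\ \cos\theta+hw)+O(h^2),\qquad w=(\partial_\varrho\log k)\cos^2\theta+\frac n2k .
\]
Up to $O(h^2)$, this vector has length $1+hw\cos\theta$ and direction $(-\sin\varphi,\cos\varphi)$, where $\varphi=\theta-hw\sin\theta$. Since $\kappa_g=\varphi_s/|X_s|+(\partial_\varrho\log k)\cos\varphi$, we get
\[
\begin{split}
h\kappa_g&=1+h\big[-2w\cos\theta-w_\theta\sin\theta+(\partial_\varrho\log k)\cos\theta\big]+O(h^2)\\
&=1-h\big[nk\cos\theta+(\partial_\varrho\log k)\cos3\theta\big]+O(h^2).
\end{split}
\]
This proves (2).

(3) At $h=0$, the Christoffel symbols and the weight drop out of $F$, and the factor $1/k$ in \eqref{imm} cancels the factor $k$ in the metric. What remains is the mean curvature of a hypersurface
\[
(v,\theta)\longmapsto\big(v,\ \tilde\zeta(v)+(1+\tilde f)\cos\theta,\ (1+\tilde f)\sin\theta\big)
\]
of the flat space $\R^n\times\R^2$. Here $\R^n$ has the constant metric $\gamma(1+\zeta,\sigma)$, the first two derivatives of $\tilde\zeta$ are given by the entries $\nabla\zeta$ and $h\nabla^2\zeta$ of $Z$, and the $2$-jet of $\tilde f$ is given by the entries $f,\partial f,\partial^2f$. The parameter $\eta$ enters only through $\gamma$. Hence $\partial_\eta F=0$ at $h=\eta=0$, for all $Z$. The Jacobi operator of the unit cylinder, applied to the normal displacement $\tilde f+\tilde\zeta\cos\theta$, shows that $\partial_ZF$ at the origin is the linear form $-L_h\dot f-h\cos\theta\,\Delta\dot\zeta$.

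It remains to examine $\partial_h\partial_ZF$ at the origin. By $O(n+1)$-invariance, its coefficients depend only on $\theta$, the entries $\nabla\zeta$, $h\nabla f$, $h\nabla f_\theta$ do not occur, and the Hessians occur only through their traces. By (2), the coefficient of $\zeta$ is $-n\cos\theta$. The entry $h\nabla^2\zeta$ contributes a multiple of $h^2\Delta\dot\zeta$ to \eqref{lin}, which we put into $R$. The other entries define $A$, and the third symmetry in (1) gives $a_i(\theta+\pi)=-a_i(\theta)$. Taylor's formula for $\partial_ZF$ now proves (3).
\end{proof}

\section{Solutions up to a finite dimensional error}\label{secsol}

We call a function on $S^n\times S^1$ {\bf symmetric} if it is even in $\theta$ and in $\sigma_{n+1}$. Such a function has an expansion $\sum_{j\geq0}u_j(\sigma)\cos j\theta$, and $\Pi_j$ denotes the projection on the $j$-th term.

\begin{de}
A triple $(\zeta,f,\beta)$ is {\bf admissible} if $\zeta$ and $f$ are symmetric, $\zeta$ is $L^2$-orthogonal to the linear functions of $\sigma$, $\Pi_1f=0$, and $\beta\in\R^n\times\{0\}\subset\R^{n+1}$.
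\end{de}

The linear functions form the kernel of $\Delta+n$. Hence every function on $S^n$ which is even in $\sigma_{n+1}$ can be written uniquely as $(\Delta+n)\zeta+\langle\beta,\sigma\rangle$, with $\zeta$ and $\beta$ as in the definition. In this section we solve
\begin{equation}\label{eqE}
\E(\zeta,f,\beta):=\M(\zeta,f)-1-h\cos\theta\,\langle\beta,\sigma\rangle=0 .
\end{equation}

\subsection{The approximate solution}
We write $O_d$ for a smooth function of $(h,\eta,p,\sigma,\theta)$ which vanishes to order at least $d$ along $h=\eta=0$. We fix $K=n+6$.

\begin{prop}\label{approx}
There is an admissible triple $(\zeta^*,f^*,\beta^*)$, polynomial in $(h,\eta)$ with coefficients smooth in $(p,\sigma,\theta)$, such that
\[
\E(\zeta^*,f^*,\beta^*)=O_K,\qquad \zeta^*,f^*=O_2,\qquad \beta^*=\eta\nabla\psi(p)+O_2 .
\]
For $\eta=0$, the functions $\zeta^*,f^*$ do not depend on $\sigma$, and $\beta^*=0$. For $h=0$, we have $f^*=O(\eta^3)$ and
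\begin{equation}\label{leaf}
(\Delta+n)\zeta^*+\langle\beta^*,\sigma\rangle=(\partial_\varrho\log\mu-nk)\big|_{\varrho=1}+O(\eta^3).
\end{equation}
\end{prop}

\begin{proof}
We start from the triple $(0,0,\eta\nabla\psi(p))$ and correct it step by step, keeping it invariant under $(h,\theta)\mapsto(-h,\theta+\pi)$. At $\varrho=1$ we have $\partial_\varrho\log\mu-nk=\eta\langle\nabla\psi(p),\sigma\rangle+O(\eta^2)$. By Lemma \ref{operator}(1) and (2), the initial error is therefore
\begin{equation}\label{E2}
h^2e(\theta)-h\eta\langle\nabla b(p),\sigma\rangle\cos3\theta+O_3,
\end{equation}
where $e$ has period $\pi$.

Suppose that $\zeta,f=O_2$ and that the error is $\E_d+O_{d+1}$, where $\E_d$ is homogeneous of degree $d\geq2$ in $(h,\eta)$. By invariance, $\Pi_1\E_d$ is odd in $h$, and hence divisible by $h$. So there is a unique admissible solution of
\[
(\partial_\theta^2+1)\dot f=(1-\Pi_1)\E_d,\qquad
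h\cos\theta\big((\Delta+n)\dot\zeta+\langle\dot\beta,\sigma\rangle\big)=\Pi_1\E_d .
\]
It is polynomial and has the same invariance. The degree of $\dot f$ is $d$, and that of $\dot\zeta,\dot\beta$ is $d-1$. For $d=2$, formula \eqref{E2} gives $\dot\zeta=0$ and $\dot\beta=0$, so all corrections are $O_2$. Thus the coefficients of $R$ are $O_2$ along the segment from $(\zeta,f)$ to $(\zeta+\dot\zeta,f+\dot f)$. Integrating \eqref{lin} along this segment, we see that the corrected triple has error $O_{d+1}$. We stop when the error is $O_K$.

The statement for $\eta=0$ is preserved at each step, by $O(n+1)$-invariance. Since \eqref{E2} has no $\eta^2$ term, neither has $f^*$. Finally, \eqref{lin} gives
\[
\M(\zeta^*,f^*)=\M(0,0)-L_hf^*-h\cos\theta\,(\Delta+n)\zeta^*+hAf^*+O_4 .
\]
We apply $\Pi_1$ and compare the coefficients of $h$, $h\eta$ and $h\eta^2$. The terms containing $f^*$ contribute nothing, and we obtain \eqref{leaf}.
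\end{proof}

\subsection{The exact solution}
The operator $L_h$ has a kernel in the range of $\Pi_0$ whenever $h^{-2}$ is an eigenvalue of $-\Delta$. We stay away from these values by assuming
\begin{equation}\label{nonres}
\dist\Big(\frac1h,\ \frac n2+\Z\Big)\leq\frac14 .
\end{equation}

\begin{prop}\label{exact}
Fix $\kappa_1>0$. Suppose that $h>0$ is small and satisfies \eqref{nonres}, that $0<\eta\leq\kappa_1h$, and that $p$ is near $p_0$. Then \eqref{eqE} has an admissible $C^3$ solution $(\zeta,f,\beta)$, continuous in $(h,\eta,p)$, with
\[
\sup|Z(\zeta-\zeta^*,f-f^*)|+|\beta-\beta^*|\leq Ch^5 .
\]
\end{prop}

\begin{proof}
The constants below are independent of $h,\eta,p$. Fix an even integer $m\geq n+2$, and put
\[
\|u\|_m^2=h^{-n}\sum_{j\leq m}\int_{S^n\times S^1}|\partial^ju|^2\,d\sigma\,d\theta .
\]
This is the Sobolev norm of the product of $S^1$ with a sphere of radius $1/h$. These manifolds have uniformly bounded geometry. Hence, uniformly in $h$, the norm controls $\sup|u|$, it is an algebra norm up to a constant, and it is equivalent to $\|(1-\partial_\theta^2-h^2\Delta)^{m/2}u\|_0$. For an admissible triple $v=(\dot\zeta,\dot f,\dot\beta)$, we set
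\[
\|v\|=\|(1-\Delta)\dot\zeta\|_m+\|\dot f\|_{m+2}+\|\langle\dot\beta,\sigma\rangle\|_m .
\]
By the elliptic estimates on $S^n$, this controls the $\|\cdot\|_m$-norms of $\dot\zeta$, $\nabla\dot\zeta$, $\nabla^2\dot\zeta$ and $Z(\dot\zeta,\dot f)$.

\smallskip\noindent
{\bf Step 1.} Consider the operator
\[
Pv=L_h\dot f+h\cos\theta\big((\Delta+n)\dot\zeta+\langle\dot\beta,\sigma\rangle\big)
\]
from admissible triples to symmetric functions. The eigenvalues of $L_h$ are $1-j^2-h^2\lambda_i$, where $\lambda_i=i(i+n-1)$. For $j\geq2$, their absolute values are at least $\frac35(1+j^2+h^2\lambda_i)$. Since $\sqrt{\lambda_i}=i+\frac{n-1}2+O(1/i)$ as $i\to\infty$, condition \eqref{nonres} gives $|h^{-1}-\sqrt{\lambda_i}|\geq\frac18$ for all $i$ when $h$ is small. Treating the cases $h\sqrt{\lambda_i}\leq2$ and $h\sqrt{\lambda_i}\geq2$ separately, we get
\[
|1-h^2\lambda_i|\geq C^{-1}h(1+h^2\lambda_i).
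\]
Thus $P$ is invertible and $\|P^{-1}\|\leq C/h$. The $\dot f$-component of $P^{-1}u$ is
\[
L_h^{-1}\Pi_0u+L_h^{-1}(1-\Pi_0-\Pi_1)u,
\]
and the $\|\cdot\|_{m+2}$-norm of the second term is at most $C\|u\|_m$.

\smallskip\noindent
{\bf Step 2.} By \eqref{lin}, the derivative of $\E$ at $(\zeta^*,f^*,\beta^*)$ is
\[
\mathcal P=-P+hA+R=-(1-B)P,\qquad B=(hA+R)P^{-1}.
\]
The coefficients of $R$ are $O(h^2)$ together with their derivatives in $(\sigma,\theta)$, so $\|R\|\leq Ch^2$. By Step 1,
\[
B=B_0+O(h),\qquad B_0=hAL_h^{-1}\Pi_0,\qquad \|B_0\|\leq C.
\]
The functions $a_i$ have mean zero, so $\Pi_0A\Pi_0=0$ and $B_0^2=0$. Therefore $1-B_0$ has the bounded inverse $1+B_0$. It follows that $\mathcal P$ is invertible for small $h$, and $\|\mathcal P^{-1}\|\leq C/h$.

\smallskip\noindent
{\bf Step 3.} Write $\E\big((\zeta^*,f^*,\beta^*)+v\big)=\E^*+\mathcal Pv+\mathcal N(v)$. Proposition \ref{approx} gives $\|\E^*\|_m\leq Ch^{K-n/2}\leq Ch^7$. We have $\mathcal N(0)=0$. Since $F$ is smooth, the Sobolev estimates for products and compositions give
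\[
\|\mathcal N(v)-\mathcal N(v')\|_m\leq C(\|v\|+\|v'\|)\|v-v'\|
\]
for small $v,v'$. Hence $v\mapsto-\mathcal P^{-1}(\E^*+\mathcal N(v))$ is a contraction of the ball $\|v\|\leq h^5$, and its fixed point satisfies $\|v\|\leq Ch^6$. This is the required solution, and it is $C^3$ by the Sobolev embedding.

The Banach spaces do not depend on $h$, and their norms vary continuously with $h$. The solution is unique in the ball, it lies in the interior, and the derivative of $\E$ is invertible there. So it is continuous in the parameters, by the implicit function theorem.
\end{proof}

\section{The balancing function}\label{secbal}

The leading term $\eta\nabla\psi(p)$ of $\beta$ has no component along $E_n=D(p)$, whatever $p$ is. We detect this component by a version of the Minkowski formula of \cite{RR2}.

\subsection{A Minkowski formula}
Let $h>0$. We regard \eqref{imm} as a closed hypersurface $M$ of $\mathbb B\times(\R/\pi nh^2\Z)$. Let $d\A$ be its weighted area element and $\A$ its weighted area. We put
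\[
\Phi(\varrho,\sigma)=\int_0^\varrho\mu k\,d\varrho,\qquad
\V=\int_{S^n\times S^1}\Phi(\varrho,\sigma)\,x_\theta\,d\sigma\,d\theta,
\]
and define the {\bf balancing function}
\begin{equation}\label{defQ}
\Q(\zeta,f)=\frac{1}{2\pi|S^n|}\left((2n+1)\frac{\A}{h}-(2n+2)\frac{\V}{h^2}\right).
\end{equation}
Since $\int_0^{2\pi}x_\theta\,d\theta=\pi nh^2$, we have
\begin{equation}\label{Vh}
\frac{\V}{h^2}=\int_{S^n\times S^1}\left(\frac{\Phi(\varrho,\sigma)-\Phi(1+\zeta,\sigma)}{h}\,\frac{x_\theta}{h}+\frac n2\Phi(1+\zeta,\sigma)\right)d\sigma\,d\theta .
\end{equation}
This and the first paragraph of the proof of Lemma \ref{operator} show that $\Q$ is the integral over $S^n\times S^1$ of a function of $(h,\eta,p,\sigma,\theta,Z)$ which is smooth across $h=0$ and $\eta=0$.

\begin{lem}\label{mink}
Let $(\zeta,f,\beta)$ be the solution in Proposition \ref{exact}, with $h$ small. If $\beta_1=\dots=\beta_{n-1}=0$ and $\Q(\zeta,f)=0$, then $\beta=0$.
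\end{lem}

\begin{proof}
By \eqref{homog}, the first variation of $\A$ along $D$ is $(2n+1)\A$. Hence
\begin{equation}\label{varA}
\int_M\frac{\M}{h}\langle D,\nu\rangle\,d\A=(2n+1)\A .
\end{equation}
Also by \eqref{homog}, the weighted divergence of $D$ is $2n+2$. The field $V=(\Phi/\mu k)\partial_\varrho$ has weighted divergence $1$, and its flux through $M$ is $\V$. It is smooth on $\mathbb B$, being a smooth multiple of the position vector $y$. So $D-(2n+2)V$ defines a closed $(n+1)$-form on $\mathbb B\times S^1$. This form is exact, and thus $\int_M\langle D,\nu\rangle\,d\A=(2n+2)\V$. Together with \eqref{eqE}, this yields
\[
2\pi|S^n|\,h\,\Q=\int_M\frac{\M-1}{h}\langle D,\nu\rangle\,d\A=\beta_n\int_M\sigma_n\cos\theta\,\langle D,\nu\rangle\,d\A .
\]
In the coordinates \eqref{chart}, $\eta D=\partial_{y_n}+O(\eta)$. Therefore $\eta\langle D,\nu\rangle=\sigma_n\cos\theta+O(h)$, while $d\A=h(1+O(h))\,d\sigma\,d\theta$. The last integral is thus positive, and $\beta_n=0$.
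\end{proof}

\subsection{The expansion of the balancing function}

\begin{prop}\label{expansion}
The smooth function $\Q^*(h,\eta,p)=\Q(\zeta^*,f^*)$ is $O_2$. For some constant $c_0$,
\[
\Q^*(h,\eta,p_0)=\frac{3n(2n-1)}{8}\,h^2+c_0h\eta-\frac{\Lambda}{(n+1)(n+3)}\,\eta^2+O_3 .
\]
\end{prop}

\begin{proof}
It is enough to expand $\Q^*$ on the two axes, for every $p$.

\smallskip\noindent
{\bf Case I: $\eta=0$.} The hypersurface is a Euclidean hypersurface of revolution. Let $s$ be the arc length of its profile, and write $(\varrho_s,x_s)=(-\sin\varphi,\cos\varphi)$. By Proposition \ref{approx},
\[
h\Big(\varphi_s+\frac{n\cos\varphi}{\varrho}\Big)=1+O(h^K),
\]
and $\varphi$ increases by $2\pi$ in one period. Differentiation shows that
\[
\varrho^{n+1}-(n+1)h\varrho^n\cos\varphi=\varrho_0^{n+1}+O(h^{K})
\]
for a constant $\varrho_0=1+O(h)$. The two equations determine $\varrho$ and $h^{-1}ds/d\varphi$ as functions of $\varphi$, up to $O(h^K)$. These errors change $\Q^*$ by $O(h^{K-1})$, and we drop them. A homothety of ratio $1/\varrho_0$ replaces $h$ by $h/\varrho_0$ and divides $\Q^*$ by $\varrho_0^n$. So it suffices to treat $\varrho_0=1$.

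Then $\varrho$ is the function of $u=h\cos\varphi$ defined by $\varrho^{n+1}=1+(n+1)u\varrho^n$, and $ds=h\varrho'(u)\,d\varphi$. Lagrange's inversion formula gives, for any exponent $\alpha$,
\[
\begin{split}
\varrho^{\alpha-1}\varrho'=1&+(\alpha+n-1)u+(\alpha+2n-1)(\alpha+n-2)\frac{u^2}{2}\\
&+(\alpha+3n-1)(\alpha+2n-2)(\alpha+n-3)\frac{u^3}{6}+O(u^4).
\end{split}
\]
We use this for $\alpha=n+1$ and $\alpha=n+2$. The averages of $u^2$ and $u^4$ in $\varphi$ are $h^2/2$ and $3h^4/8$, and those of the odd powers are zero. Since $\Phi=\varrho^{n+1}/(n+1)$, we obtain, up to $O(h^3)$,
\[
\begin{split}
\Q^*&=\frac1{2\pi}\int_0^{2\pi}\Big((2n+1)\varrho^n\varrho'-\frac{2u}{h^2}\varrho^{n+1}\varrho'\Big)d\varphi\\
&=(2n+1)\Big(1+\frac{3n(2n-1)}4h^2\Big)-(2n+1)-\frac{3n(2n-1)(4n+1)}{8}h^2\\
&=\frac{3n(2n-1)}8h^2 .
\end{split}
\]

\noindent
{\bf Case II: $h=0$.} A bar denotes the average over $S^n$, and we compute up to $O(\eta^3)$. We have $f^*=O(\eta^3)$ and $\zeta^*=O(\eta^2)$, and $\nabla\zeta^*$ enters the area element only through terms of degree at least two in $Z$. Hence, by \eqref{Vh},
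\[
\frac{\A}{h}=2\pi|S^n|\,\overline{\mu},\qquad \frac{\V}{h^2}=\pi|S^n|\,(\overline\mu+n\overline\Phi),\qquad
\Q^*=n\overline\mu-n(n+1)\overline\Phi,
\]
where $\mu$ and $\Phi$ are evaluated at $\varrho=1+\zeta^*$.

In normal coordinates at $p$, we have $\mu/\varrho^n=e^{a-a(p)}\sqrt{\det g}$ and $k=e^{b-b(p)}$, both evaluated at $\eta\varrho\sigma$. The Laplacian of $\log\sqrt{\det g}$ at the origin is $-S/3$. The average of a function $w$ over the sphere of radius $\eta\varrho$ is $w(0)+\epsilon\varrho^2\Delta_gw(0)$, where $\epsilon=\eta^2/(2n+2)$. Put $G=\Delta_ga-S/3$. Averaging \eqref{leaf}, we find
\[
n\overline{\zeta^*}=\epsilon\big(2G-n\Delta_gb-n|\nabla b|^2\big).
\]
In the same way,
\[
\begin{split}
\overline\mu&=1+n\overline{\zeta^*}+\epsilon\big(G+|\nabla a|^2\big),\\
(n+1)\overline\Phi&=1+(n+1)\overline{\zeta^*}+\frac{n+1}{n+3}\,\epsilon\big(G+\Delta_gb+|\nabla a+\nabla b|^2\big).
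\end{split}
\]
So $\Q^*=O(\eta^2)$ for every $p$. At $p_0$ we have $\nabla a=n\nabla b$, and the three formulae combine to
\[
\Q^*=-\frac{2\epsilon}{n+3}\big(3G-n\Delta_gb+n(n-1)|\nabla b|^2\big)=-\frac{\Lambda\eta^2}{(n+1)(n+3)} .\qedhere
\]
\end{proof}

\section{The construction of closed hypersurfaces}\label{seccon}

\subsection{The proof of Theorem \ref{main1}}
Since $\Lambda>0$, the polynomial
\[
\frac{3n(2n-1)}{8}+c_0\kappa-\frac{\Lambda}{(n+1)(n+3)}\kappa^2
\]
has a simple positive root $\kappa_0$. For $w=(p,\kappa)$ near $w_0=(p_0,\kappa_0)$ and for small $\tau$, we set
\[
h=\tau\Big(\frac{\ell(p)}{\kappa}\Big)^{1/3},\qquad \eta=\kappa h .
\]
With this choice, the increase of the angle $\chi$ over one period of \eqref{imm} is
\begin{equation}\label{angle}
\frac{\pi nh^2\eta}{\ell(p)}=\pi n\tau^3,
\end{equation}
which does not depend on $w$.

By Propositions \ref{approx} and \ref{expansion}, the map
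\[
\Psi^*(w,\tau)=\Big(\frac{\beta_1^*}{\eta},\dots,\frac{\beta^*_{n-1}}{\eta},\frac{\Q^*}{h^2}\Big)\in\R^n
\]
is smooth across $\tau=0$. At $\tau=0$, its first $n-1$ components form the gradient of $\psi|_\Gamma$ at $p$. For $\tau=0$ and $p=p_0$, its last component is the polynomial above. So $\Psi^*(w_0,0)=0$, and $\partial_w\Psi^*(w_0,0)$ is block triangular and invertible, by Lemma \ref{center}. The implicit function theorem gives a smooth curve $w(\tau)$ with $w(0)=w_0$ and $\Psi^*(w(\tau),\tau)=0$.

In a fixed coordinate chart, let $\Omega_\tau$ be the closed ball $|w-w(\tau)|\leq\tau^2$. On $\Omega_\tau$ we have
\[
\frac1h=\frac{c_1}{\tau}+c_2+O(\tau)
\]
for constants $c_1>0$ and $c_2$. We take $\tau=\tau_N=(2/(nN))^{1/3}$, where $N$ is a large integer. The sequence $c_1/\tau_N+c_2$ tends to infinity, and its increments tend to zero. So it lies within $\frac18$ of $\frac n2+\Z$ for infinitely many $N$. For all large such $N$, condition \eqref{nonres} holds throughout $\Omega_\tau$.

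For these $N$, Proposition \ref{exact} defines a continuous map
\[
\Psi(w)=\Big(\frac{\beta_1}{\eta},\dots,\frac{\beta_{n-1}}{\eta},\frac{\Q(\zeta,f)}{h^2}\Big),\qquad w\in\Omega_\tau ,
\]
and $\Psi=\Psi^*+O(\tau^3)$. With $I_\tau=\partial_w\Psi^*(w(\tau),\tau)$, we therefore have
\[
w-I_\tau^{-1}\Psi(w)=w(\tau)+O(\tau^3)\quad\text{on }\Omega_\tau .
\]
The left side maps $\Omega_\tau$ into itself. By Brouwer's fixed point theorem, $\Psi$ has a zero. At this zero, Lemma \ref{mink} gives $\beta=0$, that is, $\M=1$.

By \eqref{angle}, $\chi$ increases by $2\pi$ in $N$ periods. Hence \eqref{chart} and \eqref{imm} define a $C^3$ immersion of $S^n\times(\R/2\pi N\Z)$ into $X$ with constant weighted mean curvature $1/(h\eta)$. Written for local graphs, this is an elliptic equation with analytic coefficients, so the hypersurface is real analytic. By Proposition \ref{reduction}, its product with $\TT^{n-1}$ is a closed analytic hypersurface of $H_n$. It is diffeomorphic to $S^n\times\TT^n$, it has no singular points, and $H=1/(h\eta)$.

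Reversing the co-orientation if necessary, we may assume $c>0$. The dilation of ratio $1/(ch\eta)$ produces a hypersurface $\Sigma_N$ with $H=c$. On it, $|z|$ is comparable to $1/(h\eta)$, and hence to $N^{2/3}$. Since $\sum q_j=0$, the hypersurface $\Sigma_N$ is invariant under $z\mapsto-z$. So the diameter of its projection to $\C^n$ tends to infinity with $N$, and infinitely many of the $\Sigma_N$ are pairwise non-congruent. This proves Theorem \ref{main1}.

\begin{rem}
For fixed $\sigma$, the function $\varrho$ in \eqref{imm} is even in $\theta$. The function $x$ is odd, and it vanishes at some $\theta_1$ slightly larger than $\pi$. The parameters $\pm\theta_1$ give the same point, so $\Sigma_N$ is not embedded.
\end{rem}

\subsection{The proof of Theorem \ref{main4}}
We take the mean curvature to be the trace of the second fundamental form, and we may assume $c>0$. For the metric $g_{\sqrt\delta}$ we have $|\nabla u|^2=|\nabla_bu|^2+\delta u_t^2$, and the volume is a multiple of Lebesgue measure. So Proposition \ref{reduction} holds for the mean curvature of $g_{\sqrt\delta}$ if $r$ is replaced by $\sqrt{r^2+\delta}$ in the definitions of $g$ and $W$. We repeat the construction with these data and with
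\[
\delta=(\varepsilon ch\eta)^2,
\]
keeping the original $\psi$, $p_0$ and $\Lambda$. The rescaled data are still smooth in $(h,\eta,p)$. They are even in $h$, and they differ from the previous ones by multiples of $h^2\eta^2$. Hence Lemma \ref{operator} and Propositions \ref{approx} and \ref{exact} hold without change.

Only \eqref{varA} has to be modified. Let $\A_\delta$ denote the weighted area in $X$ for the parameter $\delta$. The image of $M$ under the dilation of ratio $\lambda$ has weighted area $\lambda^{2n+1}\A_{\delta/\lambda^2}(M)$. Differentiating at $\lambda=1$, we see that the right side of \eqref{varA} becomes
\[
(2n+1)\A-\int_M\frac{\delta}{r^2+\delta}\,\nu_t^2\,d\A ,
\]
where $\nu_t$ is the component of $\nu$ along the unit vector in the direction of $\partial_t$. We use this expression in place of $(2n+1)\A$ in \eqref{defQ}. The weighted volume does not depend on $\delta$, so Lemma \ref{mink} holds. Proposition \ref{expansion} holds because $\delta$ vanishes on both axes.

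The preceding subsection now gives closed hypersurfaces of mean curvature $1/(h\eta)$ for $g_{\sqrt\delta}$. The dilation of ratio $1/(ch\eta)$ is a homothety of that ratio from $g_{\sqrt\delta}$ to $g_\varepsilon$. It carries them to hypersurfaces of mean curvature $c$, and Theorem \ref{main4} follows.

\section{Singular sets of constant $p$-mean curvature hypersurfaces}\label{secsing}

In this section $n\geq1$, and $\nu=\nabla_bu/|\nabla_bu|$ is the horizontal normal.

\subsection{The proof of Theorem \ref{main2}}
Suppose that $\Sigma$ has a singular point. After a left translation, this point is the origin, and $\Sigma$ is locally a graph $t=v(z)$ with $v\in C^3$, $v(0)=0$ and $\nabla v(0)=0$. The components of $\nabla_b(v-t)$ form the $C^2$ vector field $V(z)=\nabla v(z)+iz$ on $\C^n=\R^{2n}$. Where $V\neq0$, formula \eqref{defH} reads
\[
\pm c=\mathcal H(V,dV),\qquad \mathcal H(V,P)=\frac{\tr P}{|V|}-\frac{\langle PV,V\rangle}{|V|^3},
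\]
with a sign fixed by the co-orientation. The skew-symmetric part of $dV(0)$ is multiplication by $i$, so there is a vector $z$ with $dV(0)z\neq0$. For small $s\neq0$, we then have $V(sz)\neq0$ and
\[
\pm c\,|s|=\mathcal H\Big(\frac{V(sz)}{s},\ dV(sz)\Big).
\]
Both arguments on the right extend to $C^1$ functions of $s$ near $0$, and the first is nonzero at $s=0$. So $c|s|$ is differentiable at $0$, which contradicts $c\neq0$.

Hence there are no singular points, and $J\nu$ is a nowhere vanishing tangent field on $\Sigma$. If $\Sigma$ is closed, its Euler number is zero, whereas that of $S^{2n}$ is $2$. This proves Theorem \ref{main2}.

\subsection{The proof of Theorem \ref{main3}}
For $n\geq2$ we apply Theorem \ref{main1}. Let $n=1$, and suppose that $\Sigma$ is closed and smooth, with $H=c$. The integral curves of $J\nu$ are horizontal, and their projections to $\C$ have curvature $c$ (see \cite{CHMY,RR2}). At a point where $|z|$ is maximal, the tangent plane is vertical, so the point is regular. The projected curve through it cannot be a line, and hence $c\neq0$.

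By Theorem \ref{main2}, the field $J\nu$ is defined on all of $\Sigma$, so its integral curves are complete. We conclude as in \cite{RR2}. Each of these curves projects to a circle of radius $1/|c|$. Since $\Theta$ vanishes along the curve, $t$ changes by the same amount $\pm2\pi/c^2$ at each turn. This contradicts the compactness of $\Sigma$, and Theorem \ref{main3} is proved.

\end{document}
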